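\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The Exact Trade-off for Cancellative Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two families $\cA,\cB$ of subsets of an $n$-element set form a cancellative pair if, for $A\in\cA$ and $B\in\cB$, the union $A\cup B$ and either one of the two sets determine the other. Janzer proved that $|\cA||\cB|\leq 2.2682^n$, and Fang and Huang recently reached the optimal base $2.25$. We prove that, for every $0<r\leq 1$,
\[|\cA||\cB|^r\leq \max\bigl\{2,\ (1+2^{-r})(1+2^{-1/r})^r\bigr\}^n,\]
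and that the base is optimal for every $r$. This determines the whole zero-error capacity region of the binary multiplying channel without feedback. We also find the optimal exponent for uniform pairs at every density, and we lower the best known bound in Simonyi's sandglass conjecture from $2.23949^n$ to $2.222^n$.
\end{abstract}

\section{Introduction}

Cancellative pairs were first studied by Holzman and K\"orner \cite{HK}. Two families $\cA,\cB$ of subsets of $[n]=\{1,\dots,n\}$ form a \emph{cancellative pair} if, for all $A,A'\in\cA$ and $B,B'\in\cB$,
\begin{equation}\label{def}
A\setminus B=A'\setminus B\implies A=A'\qquad\text{and}\qquad B\setminus A=B'\setminus A\implies B=B'.
\end{equation}
After taking complements, these are the zero-error codes for the binary multiplying channel without feedback. Asking for the zero-error capacity region of that channel amounts to asking which sizes $(|\cA|,|\cB|)$ are possible on the exponential scale.\bigskip

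At one extreme we can take $\cA=\mathcal{P}([n])$ and $\cB=\{\emptyset\}$. For more balanced pairs, Tolhuizen \cite{Tol} used cosets of linear codes to obtain, for any $k$ and $l$, a cancellative pair of $k$-sets and $l$-sets with
\begin{equation}\label{tol}
|\cA|\geq \frac14\binom nk2^{-l},\qquad |\cB|\geq\frac14\binom nl 2^{-k}.
\end{equation}
The choice $k=l\approx n/3$ gives $|\cA||\cB|=(2.25-o(1))^n$. Other choices make one family larger at the expense of the other.\bigskip

Work on upper bounds has concentrated on the product $|\cA||\cB|$. When $\cA=\cB$, the base $2.25$ is optimal by a theorem of Frankl and F\"uredi \cite{FF}. For general pairs, Holzman and K\"orner \cite{HK} proved a bound of about $2.3264^n$, and Janzer \cite{Jan} lowered it to $2.2682^n$. Fang and Huang \cite{FH} then proved $|\cA||\cB|\leq2.25^n$; see Chang \cite{Chang} for a second proof. Their theorem gives one supporting line of the capacity region. Our main result gives all of them. For $0<r\leq1$ put
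\[\theta_r=(1+2^{-r})(1+2^{-1/r})^r,\qquad \alpha_r=\max\{2,\theta_r\}.\]
We prove (Theorem \ref{main}) that every cancellative pair satisfies
\[|\cA||\cB|^r\leq\alpha_r^n,\]
and the two constructions above show that $\alpha_r$ is best possible. The case $r=1$ is the theorem of Fang and Huang, which we do not assume. The maximum changes from $2$ to $\theta_r$ at $r\approx0.676$, so for instance $|\cA|^3|\cB|^2\leq 8^n$. The same method closes the exponential gap between the upper and lower bounds for uniform pairs in \cite{Jan}.\bigskip

We also consider a more restrictive notion. A pair is \emph{recovering} if, for all $A,A'\in\cA$ and $B,B'\in\cB$,
\[A\setminus B=A'\setminus B'\implies A=A'\qquad\text{and}\qquad B\setminus A=B'\setminus A'\implies B=B'.\]
Simonyi's sandglass conjecture \cite{AS} predicts that such pairs have $|\cA||\cB|\leq2^n$. Bounds specific to recovering pairs were given by Solt\'esz \cite{Sol} ($2.284^n$), Nair and Yazdanpanah \cite{NY} ($2.2663^n$), Mond, Souza and Versteegen \cite{MSV} ($2.2543^n$, or $2.2499^n$ in combination with \cite{FH}), and most recently Costa \cite{Costa} ($2.23949^n$). We do not settle the conjecture, but we obtain $2.222^n$ by a short separate argument (Theorem \ref{rec}). None of our proofs relies on a computer.

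\section{Proof of the upper bound}

We write $\log$ for $\log_2$, $H$ for entropy and $h$ for the binary entropy function, with $0\log0=0$. All our upper bounds are trivial if a family is empty. Concavity of the logarithm gives
\begin{equation}\label{gibbs}
h(t)+t\log c+(1-t)\log d\leq\log(c+d)\qquad(0\leq t\leq1,\ c>0,\ d\geq0).
\end{equation}
Cancellativity will be used as follows. If random sets $A\in\cA$ and $B\in\cB$ are conditionally independent given $Z$, then
\begin{equation}\label{canc}
H(A\mid Z)=H(A\mid Z,B)=H(A\setminus B\mid Z,B),
\end{equation}
and the same holds with $A$ and $B$ exchanged.\bigskip

Fix $0<r\leq1$ and let $\kappa=1/r-1$. Given positive weights $\mathbf{x}=(x_1,\dots,x_n)$, write $\cA(\mathbf{x})=\sum_{A\in\cA}\prod_{i\in A}x_i$. We first bound $\cA(\mathbf{x})\cB(\mathbf{y})^r$ for certain special weights, and then change the weights to $1$, one element at a time. Call a triple $(x,y,F)$ \emph{basic} if it has one of the following two forms.
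\begin{align*}
&\text{Type I:} && x=2^r, && y=(1+z)^{\kappa}, && F=(1+z)^{1-r}(2+z^{-\kappa})^r, && \text{where } z>0.\\
&\text{Type II:} && x=2^r\nu, && y=2^{1/r}, && F=2^r(1+\nu), && \text{where } 1-r/2\leq\nu\leq1.
\end{align*}

\begin{proposition}\label{key}
Let $(\cA,\cB)$ be a cancellative pair over $[n]$, and let $(x_i,y_i,F_i)$ be a basic triple for each $i$. Then
\[\cA(\mathbf{x})\,\cB(\mathbf{y})^r\leq\prod_{i=1}^nF_i.\]
\end{proposition}

The proof builds on an idea of Fang and Huang \cite{FH}. They couple $A$ and $B$ so that the two sets are conditionally independent given a noisy version of their union, and arrange for the intractable entropy terms to cancel. To treat the families unequally we use two different couplings, each obtained from the other by resampling one of the sets.

\begin{proof}
Give each member of $\cA$ probability proportional to $\prod_{i\in A}x_i$, and each member of $\cB$ probability proportional to $\prod_{i\in B}y_i$. Let $A,B$ have these distributions, and put $a_i=\PP(i\in A)$, $b_i=\PP(i\in B)$. Then $\log\cA(\mathbf{x})=H(A)+\sum a_i\log x_i$, and similarly for $\cB$. So we have to show that
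\begin{equation}\label{goal}
H(A)+rH(B)\leq\sum_{i=1}^n\bigl(\log F_i-a_i\log x_i-rb_i\log y_i\bigr).
\end{equation}
Partition $[n]$ into a set $I$ of elements with triples of type I, with parameters $z_i$, and a set $J$ of elements with triples of type II, with parameters $\nu_i$.\medskip

\emph{The coupling.} Let $\Pi$ be the compact convex set of distributions on $\cA\times\cB$ having the two marginals above. Given $\pi\in\Pi$, carry out the following steps, each with fresh randomness.
\begin{enumerate}
\item Sample $(A,B)$ from $\pi$, and let $U=(A\cup B)\cap I$.
\item Sample $B'$ from the conditional distribution of $B$ given $U$.
\item Let $N$ contain each $i\in J$ independently with probability $t_i=2\nu_i-1$, and let $W=(A\cup B'\cup N)\cap J$.
\item Sample $A'$ from the conditional distribution of $A$ given $W$.
\end{enumerate}
The distribution of $(A',B')$ again lies in $\Pi$, and it depends continuously on $\pi$. Indeed,
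\[\PP(A=A_0,\,B'=B_0)=\sum_{U_0}\frac{\PP(A=A_0,\,U=U_0)\,\PP(B=B_0,\,U=U_0)}{\PP(U=U_0)}.\]
Each summand is at most its denominator, so it extends continuously by $0$ where the denominator vanishes. The second resampling is continuous for the same reason. By Brouwer's fixed point theorem, we may choose $\pi$ so that $(A',B')$ has the same distribution as $(A,B)$. Put $C=(B'\setminus A)\cap J$ and
\[K=H\bigl((A\setminus B)\cap I\mid B\bigr)=H\bigl((A'\setminus B')\cap I\mid B'\bigr).\]

The sets $A$ and $B'$ are conditionally independent given $U$, and $B'\cap I\subseteq U$. So \eqref{canc} gives
\[H(B\mid U)=H(B'\setminus A\mid U,A)\leq\E|U\setminus A|+H(C\mid A).\]
Likewise $A'$ and $B'$ are conditionally independent given $W$, and $A'\cap J\subseteq W$, so
\[H(A\mid W)=H(A'\setminus B'\mid W,B')\leq\E|W\setminus B'|+K.\]
We substitute these bounds into the identities
\[H(B)=H(U)-H(U\mid B)+H(B\mid U),\qquad H(A)=H(W)-H(W\mid A)+H(A\mid W).\]
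Since $H(U\mid B)=K$, we get $H(A)+rH(B)\leq \Sigma_I+\Sigma_J$, where
\begin{align*}
\Sigma_I&=r\bigl(H(U)+\E|U\setminus A|\bigr)+(1-r)K,\\
\Sigma_J&=H(W)+\E|W\setminus B'|+rH(C\mid A)-H(W\mid A).
\end{align*}

\emph{Elements of type I.} For $i\in I$ let $u_i=\PP(i\notin A\cup B)$. Subadditivity and \eqref{gibbs} give
\begin{align*}
H(U)+\E|U\setminus A|&\leq\sum_{i\in I}\bigl(h(u_i)+1-u_i-a_i\bigr)\leq\sum_{i\in I}\bigl(\log(2+z_i^{-\kappa})+\kappa u_i\log z_i-a_i\bigr),\\
K&\leq\sum_{i\in I}(1-b_i)\,h\Bigl(\frac{u_i}{1-b_i}\Bigr)\leq\sum_{i\in I}\bigl((1-b_i)\log(1+z_i)-u_i\log z_i\bigr),
\end{align*}
where terms with $b_i=1$ in the second line are zero. As $r\kappa=1-r$, the terms containing $u_i$ cancel in $\Sigma_I$. What remains is exactly the contribution of $I$ to the right side of \eqref{goal}.\medskip

\emph{Elements of type II.} For $i\in J$ define the random variables
\[p_i=\PP\bigl(i\in B'\mid A,\ C\cap[i-1]\bigr),\qquad q_i=t_i+(1-t_i)p_i.\]
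The set $W\cap[i-1]$ is determined by $A$, $C\cap[i-1]$ and $N\cap[i-1]$, and $N$ is independent of $(A,B')$. Hence the chain rule gives
\[H(C\mid A)=\sum_{i\in J}\E\bigl[1_{i\notin A}\,h(p_i)\bigr],\qquad H(W\mid A)\geq\sum_{i\in J}\E\bigl[1_{i\notin A}\,h(q_i)\bigr].\]
Binary relative entropy $D$ is jointly convex, $(q_i,\nu_i)=t_i(1,1)+(1-t_i)(p_i,\frac12)$, and $1-t_i\leq r$. Therefore $D(q_i\|\nu_i)\leq rD(p_i\|\frac12)$, that is,
\[rh(p_i)-h(q_i)\leq r+q_i\log\nu_i+(1-q_i)\log(1-\nu_i).\]
Let $w_i=\PP(i\in W)$, so that $\E[1_{i\notin A}\,q_i]=w_i-a_i$ and $\E[1_{i\notin A}(1-q_i)]=1-w_i$. (If $\nu_i=1$, then $q_i=w_i=1$.) Using subadditivity for $H(W)$, and then \eqref{gibbs} with $c=2\nu_i$ and $d=1-\nu_i$, we obtain
\begin{align*}
\Sigma_J&\leq\sum_{i\in J}\bigl(h(w_i)+w_i-b_i+r(1-a_i)+(w_i-a_i)\log\nu_i+(1-w_i)\log(1-\nu_i)\bigr)\\
&\leq\sum_{i\in J}\bigl(r+\log(1+\nu_i)-a_i(r+\log\nu_i)-b_i\bigr).
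\end{align*}
This is the contribution of $J$ to the right side of \eqref{goal}.
\end{proof}

The inductions in \cite{HK,Jan} pass to the sets avoiding a suitable element. We add a second option: if too much would be lost by deleting an element, we change its weights instead.

\begin{lemma}\label{reweight}
Let $x_*,y_*,V>0$. Suppose that for all $X_0,X_1,Y_0,Y_1\geq0$, the number
\[(X_0+x_*X_1)(Y_0+y_*Y_1)^r/V\]
is either at most $X_0Y_0^r$, or at most $(X_0+xX_1)(Y_0+yY_1)^r/F$ for some basic triple $(x,y,F)$. Then every cancellative pair over $[n]$ satisfies
\[\Bigl(\sum_{A\in\cA}x_*^{|A|}\Bigr)\Bigl(\sum_{B\in\cB}y_*^{|B|}\Bigr)^r\leq V^n.\]
\end{lemma}

\begin{proof}
We show by induction on $m$ that Proposition \ref{key} remains true, for all ground sets, when $m$ of the triples equal $(x_*,y_*,V)$ and the others are basic. The case $m=0$ is the proposition itself.

For $m>0$, let $i$ be one of the $m$ elements. Write $\cA(\mathbf{x})=X_0+x_iX_1$ and $\cB(\mathbf{y})=Y_0+y_iY_1$, where the coefficients involve only the other weights, and let $P=\prod_{j\neq i}F_j$. The members of $\cA$ and $\cB$ avoiding $i$ form a cancellative pair over $[n]\setminus\{i\}$, so $X_0Y_0^r\leq P$ by induction. If instead we give $i$ a basic triple $(x,y,F)$, induction gives $(X_0+xX_1)(Y_0+yY_1)^r/F\leq P$. By the hypothesis, $\cA(\mathbf{x})\cB(\mathbf{y})^r\leq VP$, as required.
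\end{proof}

It remains to check that there are enough basic triples. This is a calculus exercise, carried out in the Appendix.

\begin{lemma}\label{cover}
Let $1/2\leq r\leq1$, and let $a,b\in[0,1]$ satisfy $(1-a)(1-b)^r<1/\alpha_r$. Then some basic triple $(x,y,F)$ satisfies
\[(1-a+xa)(1-b+yb)^r\geq F/\alpha_r.\]
\end{lemma}

\begin{theorem}\label{main}
Let $0<r\leq1$. Every cancellative pair $(\cA,\cB)$ over $[n]$ satisfies
\[|\cA||\cB|^r\leq\max\bigl\{2,\ (1+2^{-r})(1+2^{-1/r})^r\bigr\}^n.\]
\end{theorem}

\begin{proof}
For $r\geq1/2$, apply Lemma \ref{reweight} with $x_*=y_*=1$ and $V=\alpha_r$. By homogeneity it is enough to verify its hypothesis when $X_0+X_1=Y_0+Y_1=1$, and that is Lemma \ref{cover}. Since $\theta_{1/2}=1.908\ldots<2$, for $r<1/2$ we then have $|\cA||\cB|^r\leq|\cA||\cB|^{1/2}\leq2^n$.
\end{proof}

\section{Remarks}

\paragraph{Constructions and the capacity region}
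For completeness we recall Tolhuizen's proof of \eqref{tol}. A random square matrix over $\mathbb{F}_2$ is invertible with probability more than $1/4$. So there is a $k\times n$ matrix $M$ in which at least a quarter of the $k$-sets of columns are independent, and an $l\times n$ matrix $M'$ with the same property for $l$-sets. Among the $k$-sets independent in $M$, let $\cA$ be a largest class with a common column sum in $M'$. Define $\cB$ symmetrically. Then \eqref{tol} holds. If $A\setminus B=A'\setminus B$, the columns of $M'$ indexed by $A\triangle A'\subseteq B$ are independent and sum to zero, so $A=A'$. The other half of \eqref{def} follows in the same way.

Now choose $k$ to maximise $\binom nk2^{-rk}$ and $l$ to maximise $\binom nl2^{-l/r}$. By the binomial theorem,
\[|\cA||\cB|^r\geq\theta_r^n/(4n+4)^{1+r}.\]
Together with the pair $(\mathcal{P}([n]),\{\emptyset\})$, this shows that the base in Theorem \ref{main} is optimal for every $r$.

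The \emph{zero-error capacity region} is the closure of the set of points $(\frac1n\log|\cA|,\frac1n\log|\cB|)$ given by cancellative pairs of non-empty families. Products of pairs over disjoint ground sets are cancellative, and so are pairs of subfamilies. Hence the region is convex and closed downwards in the non-negative quadrant. Such a set is determined by its supporting lines of negative slope, and we have found all of these.

\begin{corollary}
The zero-error capacity region of the binary multiplying channel without feedback consists of the points $(R_1,R_2)$ with $R_1,R_2\geq0$ such that
\[R_1+rR_2\leq\log\alpha_r\quad\text{and}\quad rR_1+R_2\leq\log\alpha_r\]
for all $0<r\leq1$.\qed
\end{corollary}

\paragraph{Uniform pairs}
As in \cite{Jan}, let $c_k(n)$ be the largest value of $|\cA||\cB|$ for a cancellative pair of families of $k$-subsets of $[n]$. It is known exactly for $n\leq2k$ (see \cite{FF,Jan}). In the remaining range, the following bound matches \eqref{tol} to within a factor $O(k)$.

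\begin{theorem}
If $n\geq2k\geq2$, then $c_k(n)\leq2^{2nh(k/n)-2k}$.
\end{theorem}

\begin{proof}
Take $r=1$, so that $(2,1,3)$, $(1,2,3)$ and $(2,2,4)$ are basic. Let $p=k/n$, $x_*=y_*=2p/(1-p)$ and $V=(1-p)^{-2}$. The conclusion of Lemma \ref{reweight} then gives $c_k(n)\leq V^nx_*^{-2k}$, which is the stated bound. To verify its hypothesis, put $\delta=2X_1-X_0$, $\varepsilon=2Y_1-Y_0$ and $G(s,t)=(X_0+s\delta)(Y_0+t\varepsilon)$. We need
\[G(p,p)\leq\max\bigl\{G(0,0),\ G(\tfrac12,\tfrac13),\ G(\tfrac13,\tfrac12),\ G(\tfrac12,\tfrac12)\bigr\}.\]
This holds by monotonicity if $\delta\varepsilon\geq0$, so by symmetry suppose that $\delta>0>\varepsilon$. If $p\geq1/3$, then $G(p,p)\leq G(\frac12,\frac13)$. If $p<1/3$, let $L=\delta Y_0+\varepsilon X_0$. As $Y_0+\varepsilon\geq0$, we have
\[G(p,p)\leq G(0,0)+pL,\qquad G(\tfrac12,\tfrac13)=G(0,0)+\tfrac13L+\tfrac16\delta(Y_0+\varepsilon)\geq G(0,0)+\tfrac13L.\]
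The claim follows whatever the sign of $L$.
\end{proof}

\paragraph{Recovering pairs}
For a recovering pair, the entropy of $A\setminus B$ accounts both for $A$ and for the trace of $B$ on $A$. Costa \cite{Costa} bounds the entropy of this trace from below using the chain-rule increments of $B$. We do the same, but we compute the increments after erasing an independent random member of $\cA$. Their sum is unchanged, and each of them now obeys the bound of Holzman and K\"orner \cite{HK}.

\begin{theorem}\label{rec}
Every recovering pair $(\cA,\cB)$ over $[n]$ satisfies $|\cA||\cB|\leq2.222^n$.
\end{theorem}

\begin{proof}
Let $A,A'\in\cA$ and $B\in\cB$ be independent and uniform, with $a_i=\PP(i\in A)$ and $b_i=\PP(i\in B)$. Put $C=B\setminus A'$ and
\[\tau_i=H\bigl(1_{i\in C}\mid A',\ C\cap[i-1]\bigr).\]
Then $0\leq\tau_i\leq(1-a_i)h(b_i)$, and $\sum\tau_i=H(C\mid A')=H(B)$ by \eqref{canc}. For any fixed $T\subseteq[n]$, the chain rule gives
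\[H(B\cap T)\geq H(C\cap T\mid A')\geq\sum_{i\in T}\tau_i.\]
Averaging over $T=A$ gives $H(A\cap B\mid A)\geq\sum a_i\tau_i$. Since $A\setminus B$ determines $A$,
\[H(A)+\sum_i a_i\tau_i\leq H(A)+H(A\cap B\mid A)=H(A\setminus B)\leq\sum_i h\bigl(a_i(1-b_i)\bigr).\]
By symmetry, there are numbers $0\leq\sigma_i\leq(1-b_i)h(a_i)$ with sum $H(A)$ such that $H(B)+\sum b_i\sigma_i\leq\sum h(b_i(1-a_i))$. Adding the two inequalities, we find that
\[0\leq\sum_i\Bigl(h\bigl(a_i(1-b_i)\bigr)+h\bigl(b_i(1-a_i)\bigr)-(1+b_i)\sigma_i-(1+a_i)\tau_i\Bigr).\]
Add $0.7$ times this inequality to the identity $\log(|\cA||\cB|)=\sum(\sigma_i+\tau_i)$, and use the bounds on $\sigma_i$ and $\tau_i$. The result is $\log(|\cA||\cB|)\leq\sum g(a_i,b_i)$, where, with $t_+=\max\{t,0\}$,
\begin{equation}\label{g}
\begin{split}
g(a,b)={}&0.7\,h\bigl(a(1-b)\bigr)+0.7\,h\bigl(b(1-a)\bigr)\\
&+(0.3-0.7b)_+(1-b)h(a)+(0.3-0.7a)_+(1-a)h(b).
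\end{split}
\end{equation}
Lemma \ref{num} in the Appendix shows that $g<\log2.222$ on $[0,1]^2$.
\end{proof}

\paragraph{What remains open}
Theorem \ref{rec} is still far from the conjectured $2^n$. For cancellative pairs, Theorem \ref{main} leaves only polynomial factors undetermined. In particular, the largest value of $|\cA||\cB|$ lies between a constant multiple of $2.25^n/n$ and $2.25^n$, and we have not narrowed this gap.

\section*{Appendix}
Here we prove the two real-variable inequalities used above.

\subsection*{Choosing a basic triple}

\begin{proof}[Proof of Lemma \ref{cover}]
Write $s=1/r=\kappa+1$, and note that $0\leq\kappa\leq1$. Every basic triple has $x,y\geq1$. (For type II, use that $\log(2^r(1-r/2))$ is concave in $r$ and vanishes at $0$ and $1$.) So we may decrease $a$ and $b$ until $(1-a)(1-b)^r=1/\alpha_r$. In terms of $\xi=2^ra/(1-a)$ and $\eta=b/(1-b)$, we are then given that
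\begin{equation}\label{curve}
(1+2^{-r}\xi)(1+\eta)^r=\alpha_r,
\end{equation}
and we need a basic triple with
\begin{equation}\label{want}
(1+2^{-r}x\xi)(1+y\eta)^r\geq F.
\end{equation}

\emph{Case 1: $1\leq\xi\leq2^r$.} Take the triple of type I with $z=1/\xi$, and put $\eta_0=(2-\xi^s)/(1+\xi)^s\geq0$. Then
\[1+y\eta_0=\frac{2+\xi^\kappa}{\xi^\kappa(1+\xi)},\qquad\text{and so}\qquad(1+\xi)(1+y\eta_0)^r=F.\]
Thus it suffices to show that $\eta\geq\eta_0$. By \eqref{curve}, this says that $\Gamma(\xi)\leq\alpha_r$, where
\[\Gamma(\xi)=(1+2^{-r}\xi)(1+\eta_0)^r=\frac{2^r+\xi}{2^r(1+\xi)}\bigl((1+\xi)^s-\xi^s+2\bigr)^r.\]
We have $\Gamma(1)=\theta_r$ and $\Gamma(2^r)=2$, so we must show that $\Gamma$ is largest at an endpoint. Let $\Delta=(1+\xi)^\kappa-\xi^\kappa$. Then $(1+\xi)^s-\xi^s=(1+\xi)\Delta+\xi^\kappa$, and
\[\frac{\Gamma'(\xi)}{\Gamma(\xi)}=\frac{\Delta}{(1+\xi)\Delta+\xi^\kappa+2}-\frac{2^r-1}{(2^r+\xi)(1+\xi)}.\]
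Clearing denominators shows that this has the sign of $Q(\xi)-(2^r-1)$, where
\[Q(\xi)=\frac{(1+\xi)^2\Delta}{\xi^\kappa+2}=\frac{(1+\xi)^2}{\xi}\cdot\frac{\xi^\kappa}{\xi^\kappa+2}\cdot\kappa\int_0^1\Bigl(\frac{\xi}{\xi+t}\Bigr)^{1-\kappa}dt.\]
All three factors are non-negative and non-decreasing for $\xi\geq1$. Hence $\Gamma'$ cannot change sign from positive to negative, as required.\medskip

\emph{Case 2: $\xi>2^r$.} The triple of type I with $z=2^{-r}$ has $F=1+2^r<1+\xi$, so \eqref{want} holds.\medskip

\emph{Case 3: $0\leq\xi\leq1$.} Take the triple of type II with $\nu=1-r/2$. Then \eqref{want} reads
\begin{equation}\label{want2}
(1+\nu\xi)(1+2^s\eta)^r\geq2^r(1+\nu).
\end{equation}
For $c\geq1$, the function $t\mapsto\ln(1+c(e^t-1))$ is concave on $t\geq0$. Along the curve \eqref{curve}, $\ln(1+\eta)$ is an affine function of $\ln(1+2^{-r}\xi)$. Since $x,y\geq1$, the logarithm of the left side of \eqref{want} is therefore concave in $\ln(1+2^{-r}\xi)$. So we only have to check $\xi=1$ and $\xi=0$.

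At $\xi=1$, the inequality $\alpha_r\geq\theta_r$ gives $\eta\geq2^{-s}$, and \eqref{want2} follows. At $\xi=0$, it gives $1+\eta\geq m(1+2^{-s})$, where $m=(1+2^{-r})^s\geq3/2$. Hence
\[1+2^s\eta\geq2m+(2^s-1)(m-1)\geq3m-1\geq\tfrac73m.\]
Using $e^t\geq1+t$ and $\ln(72/49)<1/2$, we conclude that
\[2^{-r}(1+2^s\eta)^r\geq\bigl(\tfrac76\bigr)^r+\bigl(\tfrac7{12}\bigr)^r\geq2-r\ln\tfrac{72}{49}\geq1+\nu.\qedhere\]
\end{proof}

\subsection*{The estimate for recovering pairs}

\begin{lemma}\label{num}
The function $g$ in \eqref{g} satisfies $g(a,b)<1.15185<\log2.222$ for all $a,b\in[0,1]$.
\end{lemma}

\begin{proof}
For $|z|\leq1$ we have
\[h\Bigl(\frac{1-z}2\Bigr)=1-\psi(z^2),\qquad\text{where}\qquad\psi(w)=\frac1{\ln2}\sum_{j\geq1}\frac{w^j}{2j(2j-1)}.\]
Here $\psi''\geq1/(6\ln2)>0.24$ and $\psi'(z^2)=\frac1{4z}\log\frac{1+z}{1-z}$. Taylor's theorem for $\psi$ at $1/9$ and at $25/81$ gives, respectively,
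\begin{align}
h\Bigl(\frac{1-z}2\Bigr)&\leq1.002-0.75z^2,\label{t1}\\
h\Bigl(\frac{1-z}2\Bigr)&\leq1.01523-0.8133z^2-0.12\bigl(z^2-\tfrac{25}{81}\bigr)^2.\label{t2}
\end{align}
(We used $h(1/3)=0.918295\ldots$, $h(2/9)=0.764204\ldots$ and $\psi'(25/81)=0.813309\ldots$.)

Put $x=1-2a$ and $y=1-2b$. The numbers $z_1=1-2a(1-b)$ and $z_2=1-2b(1-a)$ satisfy
\[z_1^2+z_2^2=\tfrac12(1+x^2)(1+y^2),\qquad z_1^2-z_2^2=(1+xy)(x-y).\]
Apply \eqref{t2} to the first two terms of $g$, noting that the two squares it produces sum to at least $(z_1^2-z_2^2)^2/2$. Apply \eqref{t1} to the other two terms. With $\varphi(y)=(1+y)(7y-1)_+/40$, we obtain $g(a,b)\leq G(x,y)$, where
\begin{align*}
G(x,y)={}&1.1367-0.2846(x^2+y^2+x^2y^2)-0.042(1+xy)^2(x-y)^2\\
&+\varphi(y)(1.002-0.75x^2)+\varphi(x)(1.002-0.75y^2).
\end{align*}
For $0\leq x\leq y\leq1$ we have $(1-xy)(x+y)-(1+xy)(y-x)=2x(1-y^2)\geq0$. It follows that $G(x,y)\leq G(|x|,|y|)$ on $[-1,1]^2$. We may therefore assume that $0\leq x\leq y\leq1$, and then we may drop the factor $(1+xy)^2$.

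If $y<1/7$, then $G\leq1.1367$. If $x<1/7\leq y$, then
\begin{align*}
G&\leq1.11165+0.1503y-0.15125y^2+0.084xy-0.3266x^2\\
&\leq1.11165+0.1503y-0.145y^2<1.151.
\end{align*}
Finally, suppose that $x\geq1/7$. Let $s=x+y$ and $t=xy$, and weaken the term $-0.042(x-y)^2$ to $-0.007(s^2-4t)$. Maximising first over all real $t$ and then over $s\geq0$, we get
\begin{align*}
G&\leq1.0866+0.1503s-0.0975s^2+(0.209-0.1125s)t-0.5471t^2\\
&\leq1.10657+0.12882s-0.09171s^2<1.15181.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} R. Ahlswede and G. Simonyi. On the optimal structure of recovering set pairs in lattices: the sandglass conjecture. \emph{Discrete Math.}, 128:389--394, 1994.
\bibitem{Chang} F. Chang. A hypercontractive proof of the sharp bound for cancellative pairs. arXiv:2609.09105, 2026.
\bibitem{Costa} S. Costa. An improved upper bound for recovering pairs. arXiv:2610.03851, 2026.
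\bibitem{FH} Y. Fang and H. Huang. On cancellative pairs of families of subsets. arXiv:2609.01483, 2026.
\bibitem{FF} P. Frankl and Z. F\"uredi. Union-free hypergraphs and probability theory. \emph{European J. Combin.}, 5:127--131, 1984.
\bibitem{HK} R. Holzman and J. K\"orner. Cancellative pairs of families of sets. \emph{European J. Combin.}, 16:263--266, 1995.
\bibitem{Jan} B. Janzer. A new upper bound for cancellative pairs. \emph{Electron. J. Combin.}, 25(2):P2.13, 2018.
\bibitem{MSV} A. Mond, V. Souza and L. Versteegen. The sandglass conjecture beyond cancellative pairs. arXiv:2508.21819, 2025.
\bibitem{NY} C. Nair and M. Yazdanpanah. On the AND-OR interference channel and the sandglass conjecture. In \emph{IEEE International Symposium on Information Theory}, 2020.
\bibitem{Sol} D. Solt\'esz. New bounds on Simonyi's conjecture. arXiv:1510.07597, 2015.
\bibitem{Tol} L. Tolhuizen. New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback. \emph{IEEE Trans. Inform. Theory}, 46:1043--1046, 2000.
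\end{thebibliography}

\end{document}
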